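\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Large weak solutions to a fluid-particle model]
{Global weak solutions with large data to a compressible fluid-particle model with density-dependent friction force}
\author{Claude}
\date{Autonomous unpublished manuscript}

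\begin{abstract}
We study the three-dimensional barotropic Navier--Stokes equations with constant viscosities, coupled to a Vlasov--Fokker--Planck equation by a friction force proportional to the fluid density $n$. The known global solutions of this model are small perturbations of an equilibrium. For the pressure $c_0n^\gamma$ with $\gamma>3$, we construct global weak solutions in $\R^3$ and in $\T^3$ for arbitrary data of finite energy. Vacuum is allowed, and neither the density nor the distribution function has to be bounded. We also show that every weak solution converges to the Maxwellian equilibrium. Both results extend to all $\gamma>3/2$ when the friction coefficient is $n^\beta$ with $\beta$ below an explicit threshold. The main step is a space-time bound for the product of the fluid and particle densities, obtained by combining the entropy dissipation with Serre's compensated integrability.
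\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fluid-particle models}
Consider a cloud of small particles, with distribution function $F(t,x,v)\ge0$, carried by a viscous compressible fluid with density $n(t,x)\ge 0$ and velocity $u(t,x)$. When the two phases interact through friction and the particles undergo Brownian motion, the mixture is described by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla F=n^\beta\dv_v\big[(v-u)F+\nabla_vF\big],\\
&\partial_tn+\dv(nu)=0,\\
&\partial_t(nu)+\dv(nu\otimes u)+\nabla P(n)-\mu\Delta u-\zeta\nabla\dv u=n^\beta\int_{\R^3}(v-u)F\dd v .
\end{aligned}\right.
\end{equation}
Here $v\in\R^3$, $x\in\Omega$ with $\Omega=\R^3$ or $\T^3$, and $P(n)=c_0n^\gamma$. The constants satisfy $c_0,\mu>0$ and $\zeta\ge0$. We prescribe
\begin{equation}\label{data}
(F,n,nu)|_{t=0}=(F_0,n_0,q_0).
\end{equation}

For constant friction, $\beta=0$, Mellet and Vasseur \cite{MV07} constructed global weak solutions with large data when $\gamma>3/2$. They observed in \cite{MV08} that the friction should rather depend on the fluid density. The usual choice is $\beta=1$. It appears in the inviscid models of Baranger and Desvillettes \cite{BD} and of Carrillo, Goudon and Lafitte \cite{CGL}. With $\beta=1$ and $\zeta=0$, \eqref{sys} is the model of Li, Mu and Wang \cite{LMW} and of Li, Ni and Wu \cite{LNW}.

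The theory of \cite{MV07} rests on an $L^\infty$ bound for $F$, which is lost when $\beta>0$. Indeed, the kinetic equation contains the term $3n^\beta F$, and no pointwise bound is known for the density of a large solution. The energy controls only $n$ in $L^\gamma$ and the particle density $m=\int F\dd v$ in $L\log L$. It does not make the product $n^\beta m$ integrable, so it is not even clear that the friction force is a distribution. The purpose of this paper is to overcome this obstacle.

\subsection{Brief review of related results}
For constant friction, solutions near equilibrium were studied in \cite{CKL,DL} and, in critical spaces, in \cite{LS26}.

For $\beta=1$ in three dimensions, global solutions near equilibrium were constructed in $H^4$ in \cite{LMW}. The paper \cite{LNW}, which is our starting point, lowered the regularity to $H^2$. It also obtained optimal decay rates in $\R^3$ and exponential decay in $\T^3$. Li, Ni and Wang \cite{LNWa} then treated the inviscid limit, again for small perturbations.

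The large-data results with density-dependent friction concern other settings. Wang and Yu \cite{WY} considered an inhomogeneous incompressible fluid, whose density stays bounded. Li and Shou \cite{LS} proved global existence and convergence to equilibrium in one dimension, with density-dependent viscosity. Choi and Shvydkoy \cite{CS} replaced the friction by a local average and used degenerate viscosities. They obtained weak solutions and exponential relaxation in dimensions one and two for special exponents. A compressible spray model with droplet breakup in place of velocity diffusion was studied by Gamba and Yu \cite{GY}. We have found no global existence result in the literature for \eqref{sys} with $\beta>0$ and large data in three dimensions.

\subsection{Main results and the strategy of the proofs}
Put
\[
M(v)=(2\pi)^{-\frac32}e^{-\frac{|v|^2}2},\qquad h(z)=z\log z-z+1,\qquad
\Pi(n)=\frac{c_0}{\gamma-1}\big(n^\gamma-1-\gamma(n-1)\big).
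\]
The energy of a state with $F\ge0$, $n\ge0$ and momentum $q$ is
\[
\E(F,n,q)=\int_\Omega\Big(\frac{|q|^2}{2n}+\Pi(n)+\int_{\R^3}M\,h\Big(\frac FM\Big)\dd v\Big)\dd x .
\]
Where $n=0$, the quotient $|q|^2/n$ is $0$ if $q=0$ and $+\infty$ otherwise. In $\R^3$, finiteness of $\E$ expresses the far-field condition $(F,n,u)\to(M,1,0)$. Functions on a torus are regarded as periodic functions on $\R^3$. We write
\[
m=\int_{\R^3}F\dd v,\qquad j=\int_{\R^3}vF\dd v,\qquad
[f]_{p,I}=\sup_{z\in\R^3}\|f\|_{L^p(I\times B_1(z))}\quad(I\text{ a time interval}).
\]

\begin{defn}\label{def}
Let $E_0:=\E(F_0,n_0,q_0)<\infty$. A triple $(F,n,u)$ with $F,n\ge0$ is a \emph{global weak solution} of \eqref{sys}--\eqref{data} if the following holds for every $T>0$ and every ball $B$.
\begin{enumerate}
\item[(i)] $u\in L^2(0,T;H^1(\Omega))$. The functions $F$, $n$, $nu$ are weakly continuous on $[0,T]$ with values in $L^1(B\times\R^3)$, $L^\gamma(B)$, $L^{\frac{2\gamma}{\gamma+1}}(B)$ respectively, and \eqref{data} holds.
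\item[(ii)] $[n^\beta m]_{1,(0,T)}<\infty$ and $n^\beta|v-u|F\in L^1((0,T)\times B\times\R^3)$.
\item[(iii)] The system \eqref{sys} holds in distributions, with $n^\beta\nabla_vF:=\nabla_v(n^\beta F)$. The continuity equation is renormalized: for all $b\in C^1([0,\infty))$ that are constant near infinity,
\begin{equation}\label{ren}
\partial_tb(n)+\dv(b(n)u)+\big(nb'(n)-b(n)\big)\dv u=0 .
\end{equation}
\item[(iv)] $n^\beta[(v-u)F+\nabla_vF]=\sqrt{n^\beta F}\,Z$ for some $Z\in L^2((0,\infty)\times\Omega\times\R^3)$, and for all $t\ge0$,
\begin{equation}\label{energy}
\E(F,n,nu)(t)+\int_0^t\!\!\int_\Omega\Big(\mu|\nabla u|^2+\zeta|\dv u|^2+\int_{\R^3}|Z|^2\dd v\Big)\dd x\dd s\le E_0 .
\end{equation}
\end{enumerate}
\end{defn}

Throughout the paper we assume
\begin{equation}\label{range}
\gamma>\frac32,\qquad 0<\beta<\min\Big\{\frac\gamma3,\ \frac{5\gamma-3}{12}\Big\}.
\end{equation}
For $\beta=1$ this condition is exactly $\gamma>3$.

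\begin{thm}\label{T1}
Let $\Omega=\R^3$ and assume \eqref{range}. For all data with $E_0<\infty$, the problem \eqref{sys}--\eqref{data} has a global weak solution. In particular, this holds for $\beta=1$ and every $\gamma>3$.
\end{thm}

\begin{thm}\label{T2}
Let $\Omega=\R^3$ and assume \eqref{range}. There are $p>1$ and $\theta>0$, depending only on $\gamma$ and $\beta$, such that every global weak solution satisfies
\begin{equation}\label{unif}
\sup_{t\ge0}\big([n^\beta m]_{p,(t,t+1)}+[n]_{\gamma+\theta,(t,t+1)}\big)\le C(E_0).
\end{equation}
Moreover, for every ball $B$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\int_t^{t+1}\Big(\|F-M\|_{L^1(B\times\R^3)}+\|n-1\|^\gamma_{L^\gamma(B)}+\|u\|^2_{H^1(B)}\Big)\dd s=0 .
\end{equation}
\end{thm}

The periodic version of both theorems is Theorem \ref{T3}.

\begin{rem}
For $\beta=1$ the theorems cover stiff pressure laws, such as Tait's law for water with $\gamma\approx7$. For a monatomic gas, $\gamma=5/3$, they cover $\beta<4/9$. The case $\beta=1$, $\gamma\le3$ remains open, and we obtain neither uniqueness nor a rate in \eqref{conv}.

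The following heuristic, which is not used below, suggests that $\gamma=3$ is critical for finite-energy data. A ball of radius $\ell$ can hold fluid of density $\ell^{-3/\gamma}$ and, up to a logarithm, a unit mass of particles. Thermal particles leave it in time $\ell$. Such a ball contributes about $\ell^{1-3/\gamma}$ to $\iint nm$.
\end{rem}

The heart of the proof is a bound for $a=\iint n^\beta m$. It comes from a dichotomy at each point $(t,x)$. If the velocity distribution is narrow in some direction, then it is far from a Maxwellian, and $n^\beta m$ is controlled by the entropy dissipation. The weight $n^\beta$ is the same in both quantities, so vacuum does no harm. If the distribution is wide in all directions, then $m^4$ is controlled by the determinant of the mass-momentum tensor $A$ of the particles. The space-time divergence of $A$ is the friction force, whose $L^1$ norm is $O(\sqrt a)$. Serre's inequality \cite{Se18} therefore bounds this part of $m$ in $L^{4/3}$ by $1+\sqrt a$. Finally, the pressure estimate bounds $n^\beta$ in $L^4$ by $(1+\sqrt a)^{1/4}$. Together these give $a\le C(1+\sqrt a)^{5/4}$, which closes for data of any size.

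Serre \cite{Se18,Se19} already applied his inequality to kinetic equations. The closest use is due to Wang \cite{Wa}, who treats the Vlasov--Poisson force as the divergence of $A$ and bounds $\det A$ from below by means of $\|F\|_{L^\infty}$. What is new here is that the degenerate entropy dissipation replaces this unavailable norm, and that the resulting estimate closes with the fluid equations. Related transport ideas were used for the fluid alone by Hong, Peng and Zhu \cite{HPZ}. Our approximate friction is a variant of the averaged force in \cite{CS}. The compactness of the fluid density follows Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and the use of time translates in Theorem \ref{T2} follows \cite{FP}.

Section 2 contains the notation and the pointwise inequalities. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. Section 5 treats the torus. The known results that we use are stated in the Appendix.

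\section{Preliminaries}

\subsection{Notations}
Constants $C$ may depend on $c_0,\gamma,\beta,\mu,\zeta$. We set $\nu=\mu+\zeta$. Unless otherwise indicated, $\nabla$ and $\dv$ act in $x$, while $\Dv$ is the row-wise divergence in $(t,x)$. A bar denotes a weak limit, and $C_w$ denotes weakly continuous functions of time. On $\R^3$ we use the operators $\B=\nabla\Delta^{-1}$ and $\mathcal R_{il}=\partial_i\partial_l\Delta^{-1}$, and the commutator
\[
\mathcal C(f,V)_l=\sum_{i=1}^3\big(f\,\mathcal R_{il}V_i-V_i\,\mathcal R_{il}f\big).
\]
For integers $K\ge1$ let $T_K(z)=KT_1(z/K)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. By \eqref{range} we can fix $\theta$ such that
\begin{equation}\label{theta}
0<\theta<\min\Big\{\frac\gamma3,\ \frac{2\gamma}3-1\Big\},\qquad \gamma+\theta>4\beta .
\end{equation}

\begin{lem}\label{Lloc}
For each $E>0$ there are $R_0\ge1$ and $C$ with the following property. Let $\Omega$ be $\R^3$ or a cubic torus of side at least $2R_0$, and let $\E(F,n,nu)\le E$. Then, for each ball $B$ of radius $R_0$,
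\begin{gather}
\int_B(n^\gamma+n|u|^2)\dd x+\iint_{B\times\R^3}F(1+|v|^2+|\log F|)\dd v\dd x\le C,\label{loc1}\\
\|u\|_{L^2(B)}^2\le C\int_B(n|u|^2+|\nabla u|^2)\dd x .\label{loc2}
\end{gather}
\end{lem}

\begin{proof}
We have $n^\gamma\le C(1+\Pi(n))$. Young's inequality $yz\le h(y)+e^z-1$, with $y=F/M$ and $z=1+|v|^2/4$, bounds the mass and the second moment. The bound for $F|\log F|$ then follows from $F\log^-F\le|v|^2F+Ce^{-|v|^2/2}$.

The set $\{n<1/2\}$ has measure at most $E/\Pi(1/2)$. Choose $R_0$ with $|B|\ge1+E/\Pi(1/2)$. Then $n\ge1/2$ on a subset of $B$ of measure at least $1$, and \eqref{loc2} is Poincar\'e's inequality.
\end{proof}

By \eqref{loc1} and the Dunford--Pettis theorem, an energy bound makes $(1+|v|)F$ relatively weakly compact in $L^1(B\times\R^3)$, and makes $m$ equi-integrable on $B$. In $\R^3$, summing \eqref{loc2} over a lattice of balls gives the same inequality with $B$ replaced by $\R^3$.

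\subsection{Fokker--Planck operator}
To a function $F(v)\ge0$ we associate the positive semidefinite $4\times4$ matrix $A$ and the number $W$ given by
\[
A=\int_{\R^3}\binom1v\otimes\binom1vF\dd v,\qquad W=(\det A)^{1/4}.
\]

\begin{lem}\label{Lpt}
Let $F\ge0$, $(1+|v|^2)F\in L^1(\R^3)$, $\kappa\ge0$ and $w\in\R^3$. Suppose that
\[
J:=\kappa\big[(v-w)F+\nabla_vF\big]=\sqrt{\kappa F}\,Z,\qquad D:=\int|Z|^2\dd v<\infty .
\]
Then $g:=\int J\dd v=\kappa(j-mw)$, and
\begin{gather}
\int|J|\dd v\le\sqrt{\kappa mD},\qquad \kappa\int|v-w|F\dd v\le\sqrt{\kappa m\,(6\kappa m+D)},\label{pt1}\\
\kappa m\le4\delta D+\delta^{-3/4}\kappa W\qquad\text{for all }0<\delta\le\tfrac12 .\label{pt2}
\end{gather}
If $\kappa>0$, then also
\begin{equation}\label{pt3}
\int|F-mM(v-w)|\dd v\le\sqrt{mD/\kappa}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\kappa m>0$. Then $(1+|v|)\nabla_vF\in L^1$, which justifies the integrations by parts below and gives the formula for $g$. The first bound in \eqref{pt1} is the Cauchy--Schwarz inequality. With $X=\kappa\int|v-w|^2F\dd v$ we have
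\[
X-3\kappa m=\int J\cdot(v-w)\dd v\le\sqrt{XD}.
\]
Hence $X\le6\kappa m+D$, and the second bound follows.

Let $V=j/m$, and let $\Theta=m^{-1}\int(v-V)\otimes(v-V)F\dd v$ be the covariance matrix. Then $\det A=m^4\det\Theta$. Let $\lambda$ be the smallest eigenvalue of $\Theta$, with unit eigenvector $e$. If $\lambda\ge\delta$, then $m\le\delta^{-3/4}W$. If $\lambda<\delta$, we use
\[
\kappa m(1-\lambda)=-\int(J\cdot e)\,\big((v-V)\cdot e\big)\dd v\le\sqrt{\kappa m\lambda D},
\]
which gives $\kappa m\le\lambda(1-\lambda)^{-2}D\le4\delta D$. This proves \eqref{pt2}.

Finally, the Gaussian logarithmic Sobolev inequality \cite{Gr} bounds the entropy of $F$ relative to $mM(v-w)$ by $D/(2\kappa)$. The Csisz\'ar--Kullback--Pinsker inequality then gives \eqref{pt3}.
\end{proof}

Choosing $\delta=\min\{\frac12,(\kappa W/D)^{4/7}\}$ in \eqref{pt2}, or letting $\delta\to0$ if $\kappa W=0$, we obtain
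\begin{equation}\label{pt4}
\kappa m\le C\big(\kappa W+D^{3/7}(\kappa W)^{4/7}\big).
\end{equation}

\section{Global existence of weak solutions}

\subsection{A priori estimates}
We state the estimates under hypotheses that cover both the weak solutions and the approximations constructed later. Let $I$ be a time interval of length one, and write $[\cdot]_p=[\cdot]_{p,I}$. Consider $F,n,\kappa\ge0$ and $u,w,G,Z$, defined for $t\in I$ and $x\in\R^3$, where only $F$ and $Z$ depend on $v$. Define $D,g,A,W$ at each $(t,x)$ as in Section 2.2. We assume the following for some constant $\Lambda$.

\smallskip
\noindent(H1) The functions $\kappa F$ and $\kappa|v-w|F$ are locally integrable, the renormalized equation \eqref{ren} and the continuity equation hold, and, in distributions,
\begin{gather}
\partial_tF+v\cdot\nabla F=\dv_vJ,\qquad J=\kappa\big[(v-w)F+\nabla_vF\big]=\sqrt{\kappa F}\,Z,\label{kin}\\
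\partial_t(nu)+\dv(nu\otimes u)+\nabla P(n)-\mu\Delta u-\zeta\nabla\dv u=G.\label{mom}
\end{gather}
(H2) For every unit ball $B$, the left side of \eqref{loc1} is at most $\Lambda$ for a.e.\ $t\in I$, and
\[
\|u\|^2_{L^2(I;H^1(B))}+\|D\|_{L^1(I\times B)}\le\Lambda .
\]
(H3) We have $[\kappa m]_1<\infty$ and $[\kappa^{1/\beta}]_{\gamma+\theta}\le\Lambda(1+[n]_{\gamma+\theta})$. For a.e.\ $t\in I$ and all $z$,
\[
\int_{B_1(z)}|G|\dd x\le\int_{B_2(z)}|g|\dd x .
\]

\smallskip
In this subsection constants may depend on $\Lambda$, but not on the value of $[\kappa m]_1$. Lemma \ref{Lpt} applies at almost every $(t,x)$. In particular,
\begin{equation}\label{gL1}
[g]_1\le\big(\Lambda[\kappa m]_1\big)^{1/2}<\infty,\qquad [G]_1\le C[g]_1 .
\end{equation}

\begin{lem}\label{LW}
Under {\rm(H1)--(H3)}, $[W]_{4/3}\le C(1+[g]_1)$.
\end{lem}

\begin{proof}
Test \eqref{kin} with $1$ and $v$, cut off at $|v|\sim R$. Since $|J|$ and $(1+|v|^2)F$ are integrable in $v$, locally in $(t,x)$, we may let $R\to\infty$. This gives
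\begin{equation}\label{DivA}
\Dv A=-\binom0g .
\end{equation}
Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\int|\chi'|\le2$. Take $\psi\in C_c^\infty(B_2(z))$, a translate of a fixed nonnegative function, with $\psi=1$ on $B_1(z)$. By (H2), $A$ is bounded in $L^\infty(I;L^1(B_2(z)))$. Hence
\[
\|\Dv(\chi\psi A)\|_{L^1(\R^4)}\le C(1+[g]_1).
\]
Since $\det(\chi\psi A)^{1/3}=(\chi\psi W)^{4/3}$, Lemma \ref{Aserre} yields $\|\chi\psi W\|_{L^{4/3}}\le C(1+[g]_1)$. Let $\chi\uparrow1$ and take the supremum over $z$.
\end{proof}

The next identity serves both for the pressure estimate and for compactness. Suppose that \eqref{mom} holds with a locally integrable function $P$ in place of $P(n)$. Let $b(t,x)$ be bounded and satisfy $\partial_tb+\dv(bu)=-S$ with $S\in L^2_{\rm loc}$. For smooth compactly supported $\chi(t)$ and $\psi(x)$, set $\varphi=\chi\psi\B(\psi b)$. Then
\begin{align*}
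\partial_t\varphi&=\chi'\psi\B(\psi b)-\chi\psi\mathcal R(\psi bu)+\chi\psi\B(bu\cdot\nabla\psi-\psi S),\\
\dv\varphi&=\chi\psi^2b+\chi\nabla\psi\cdot\B(\psi b),\qquad\curl\varphi=\chi\nabla\psi\times\B(\psi b).
\end{align*}
Thus $\varphi$ and $\dv\varphi$ are bounded, $\nabla\varphi\in L^\infty_tL^s_x$ for all $1<s<\infty$, and $\partial_t\varphi\in L^2_tL^6_x$. As $\gamma>3/2$, locally $nu\in L^2_tL^{6/5}_x$ and $nu\otimes u\in L^1_tL^s_x$ for some $s>1$. By mollification, $\varphi$ is therefore an admissible test function in \eqref{mom}. The viscous term is $\iint(\nu\dv u\dv\varphi+\mu\curl u\cdot\curl\varphi)$. Using the symmetry of $\mathcal R$, we obtain
\begin{align}
\iint\chi\psi^2(P-\nu\dv u)\,b={}&\iint\chi\,u\cdot\mathcal C(\psi b,\psi nu)-\iint\B(\psi b)\cdot Y\nonumber\\
&-\iint\chi\psi\,nu\cdot\B(bu\cdot\nabla\psi-\psi S),\label{ident}
\end{align}
where
\[
Y=\chi'\psi\,nu+\chi\big[(u\cdot\nabla\psi)nu+(P-\nu\dv u)\nabla\psi-\mu\curl u\times\nabla\psi+\psi G\big].
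\]

\begin{lem}\label{LP}
Under {\rm(H1)--(H3)}, $[n]_{\gamma+\theta}^{\gamma+\theta}\le C(1+[g]_1)$.
\end{lem}

\begin{proof}
Take $\chi,\psi$ as in Lemma \ref{LW}, and use \eqref{ident} with $b=(1+T_K(n))^\theta$. By \eqref{ren} and the concavity of $T_K$, $|S|\le Cb|\dv u|$. All spatial norms below are taken on $B_2(z)$. Uniformly in $K$, $b$ is bounded in $L^\infty_tL^{\gamma/\theta}_x$.

Since $\gamma/\theta>3$, $\B(\psi b)$ is bounded in $L^\infty$. Also $\|Y\|_{L^1}\le C(1+[g]_1)$ by (H2) and \eqref{gL1}. This controls the second term on the right of \eqref{ident}. The viscous term on the left is at most $C\|b\|_{L^2}\|\nabla u\|_{L^2}\le C$.

Next, $\|nu\|_{L^\sigma}\le C\|u\|_{H^1}$ with $\frac1\sigma=\frac1\gamma+\frac16$. By \eqref{theta}, $\frac1\sigma+\frac\theta\gamma<\frac56$. The Calder\'on--Zygmund inequality therefore gives
\[
\|\mathcal C(\psi b,\psi nu)\|_{L^{6/5}}\le C\|u\|_{H^1}.
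\]
The function $bu\cdot\nabla\psi-\psi S$ has norm at most $C\|u\|_{H^1}$ in $L^s$, where $\frac1s=\frac\theta\gamma+\frac12$. The operator $\B$ maps $L^s$ to $L^{s^*}$ with $\frac1{s^*}=\frac\theta\gamma+\frac16$, and $\frac1\sigma+\frac1{s^*}<1$. Hence the first and third terms on the right of \eqref{ident} are at most $C\int_I\|u\|_{H^1}^2\dd t\le C$.

We conclude that $\iint\chi\psi^2P(n)(1+T_K(n))^\theta\le C(1+[g]_1)$. Let $K\to\infty$ and $\chi\uparrow1$.
\end{proof}

We can now close the estimate.

\begin{prop}\label{Pmain}
There is $p=p(\gamma,\beta)>1$ such that, under {\rm(H1)--(H3)},
\begin{equation}\label{main}
[n]_{\gamma+\theta}+[\kappa m]_p+\Big[\int|J|\dd v\Big]_p+\Big[\kappa\int|v-w|F\dd v\Big]_p\le C(\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Put $a=[\kappa m]_1$ and $\alpha=(\gamma+\theta)/\beta>4$. By \eqref{gL1}, (H3) and Lemmas \ref{LW} and \ref{LP},
\begin{equation}\label{three}
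[W]_{4/3}+[n]_{\gamma+\theta}^{\gamma+\theta}\le C(1+\sqrt a),\qquad[\kappa]_\alpha\le C(1+\sqrt a)^{1/\alpha}.
\end{equation}
Integrate \eqref{pt2} with $\delta=1/2$ and use H\"older's inequality:
\[
a\le2\Lambda+2[\kappa]_4[W]_{4/3}\le C(1+\sqrt a)^{5/4}.
\]
Since $a$ is finite, $a\le C$. Then \eqref{three} bounds $[n]_{\gamma+\theta}$, and it bounds $[\kappa W]_s$ for $\frac1s=\frac1\alpha+\frac34<1$. By \eqref{pt4}, $[\kappa m]_{s_1}\le C$ with $\frac1{s_1}=\frac37+\frac4{7s}<1$. The last two terms in \eqref{main} are bounded by \eqref{pt1}, with $\frac1p=\frac12+\frac1{2s_1}$.
\end{proof}

\subsection{Compactness of the fluid variables}
The argument of \cite{Li,FNP} tolerates a force that is merely integrable in space. We give the details.

\begin{prop}\label{Pfl}
Let $(n_k,u_k)$ satisfy the continuity equation, \eqref{ren} and \eqref{mom} on $(0,T)\times\R^3$, with forces $G_k$. Suppose that $G_k\to G$ in distributions, with $G$ integrable on bounded sets. Suppose also that, for some $p>1$ and every ball $B$, with $Q=(0,T)\times B$, the sequences
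\[
n_k^\gamma+n_k|u_k|^2,\qquad u_k,\qquad n_k,\qquad G_k
\]
are bounded in $L^\infty(0,T;L^1(B))$, $L^2(0,T;H^1(B))$, $L^{\gamma+\theta}(Q)$ and $L^p(0,T;L^1(B))$ respectively. Then, along a subsequence and for every $B$,
\begin{equation}\label{flconv}
\begin{gathered}
n_k\to n\ \text{ in }C_w([0,T];L^\gamma(B)),\qquad n_ku_k\to nu\ \text{ in }C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}(B)),\\
u_k\wto u\ \text{ in }L^2(0,T;H^1(B)),\qquad\sqrt{n_k}\,(u_k-u)\to0\ \text{ in }L^2(Q).
\end{gathered}
\end{equation}
The limit satisfies the continuity equation, and \eqref{mom} with pressure $\overline{P(n)}$ and force $G$. Moreover, for all $K$,
\begin{gather}
\overline{T_K(n)\dv u}\ge\overline{T_K(n)}\,\dv u\quad\text{a.e.},\label{sign}\\
\limsup_k\|T_K(n_k)-T_K(n)\|^\gamma_{L^{\gamma+1}(Q)}\le C_Q\limsup_k\|\dv u_k\|_{L^2(Q)},\label{osc}
\end{gather}
with $C_Q$ independent of $K$.
\end{prop}

\begin{proof}
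The equations show that $n_k$, $T_K(n_k)$ and $n_ku_k$ are equicontinuous in time as distributions. For $n_ku_k$ this uses $p>1$. Hence they converge in $C_w$ along a subsequence. Since $\frac{2\gamma}{\gamma+1}>\frac65$, they also converge strongly in $L^2(0,T;H^{-1}(B))$. Their products with $u_k$ therefore converge to the products of the limits. Also $|u|^2\in L^1_tL^3_x$ locally, so $n_k|u|^2\to n|u|^2$ in distributions. Expanding $n_k|u_k-u|^2$ completes the proof of \eqref{flconv}. The pressure is bounded in $L^{1+\theta/\gamma}(Q)$, and the limit equations follow.

Fix $K$ and put $b_k=T_K(n_k)$ and $S_k=(n_kT_K'(n_k)-T_K(n_k))\dv u_k$. Let $\bar b$ and $\bar S$ be their weak limits, so that $\partial_t\bar b+\dv(\bar bu)=-\bar S$. Write \eqref{ident} for each $k$, and also for the limit, with $\overline{P(n)},\bar b,\bar S$. We claim that each term on the right side converges to its counterpart.

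For every $t$, Lemma \ref{Acomm} shows that $\mathcal C(\psi b_k,\psi n_ku_k)$ converges weakly in $L^s$, for some $s>6/5$. It is bounded there uniformly in $t$ and has fixed support. So it converges strongly in $L^2_tH^{-1}_x$, which handles the first term.

For the second term, $\B(\psi b_k)\to\B(\psi\bar b)$ uniformly on bounded sets, by the compact embedding of $W^{1,4}$ into the continuous functions. The fields $Y_k$ have fixed support, are bounded in $L^1$, and converge in distributions to $Y$.

In the third term, $\B(b_ku_k\cdot\nabla\psi-\psi S_k)$ converges weakly in $L^2_tH^1_{\rm loc}$, while $\psi n_ku_k$ converges strongly in $L^2_tH^{-1}_x$. This proves the claim.

Comparing the left sides gives the effective flux identity
\begin{equation}\label{flux}
\overline{P(n)T_K(n)}-\overline{P(n)}\;\overline{T_K(n)}=\nu\big(\overline{T_K(n)\dv u}-\overline{T_K(n)}\dv u\big).
\end{equation}
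Now $c_0|T_K(y)-T_K(z)|^{\gamma+1}\le(P(y)-P(z))(T_K(y)-T_K(z))$ for $y,z\ge0$. By convexity and concavity, $\overline{P(n)}\ge P(n)$ and $\overline{T_K(n)}\le T_K(n)$. Hence, for every bounded measurable set $O$,
\begin{align*}
c_0\limsup_k\int_O|T_K(n_k)-T_K(n)|^{\gamma+1}&\le\int_O\big(\overline{P(n)T_K(n)}-\overline{P(n)}\;\overline{T_K(n)}\big)\\
&=\nu\lim_k\int_O\big(T_K(n_k)-\overline{T_K(n)}\big)\dv u_k .
\end{align*}
This and \eqref{flux} give \eqref{sign}. By lower semicontinuity,
\[
\limsup_k\|T_K(n_k)-\overline{T_K(n)}\|_{L^2(Q)}\le2\limsup_k\|T_K(n_k)-T_K(n)\|_{L^2(Q)} .
\]
Taking $O=Q$ and using H\"older's inequality, we get \eqref{osc}.
\end{proof}

\subsection{Approximate solutions}
Let $\eps>0$ be small. We work on the cubic torus $\T_\eps$ of side $1/\eps$. Restrict the data to the cube of this side centered at the origin, and extend them periodically. By truncation and mollification, replace $F_0$ by a smooth function $F_0^\eps\ge0$ with compact support in $v$, such that
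\[
\|F_0^\eps-F_0\|_{L^1(\T_\eps\times\R^3)}\le\eps,\qquad\E(F^\eps_0,n_0,q_0)\le E_0+\eps .
\]
Let $\eta\ge0$ be an even smooth mollifier in $x$, supported in $B_\eps(0)$.

Fix a time step $\tau>0$ and put $t_i=i\tau$. Given the solution at time $t_i$, define on $[t_i,t_{i+1})$
\[
r=\eta*n(t_i)+\eps,\qquad w=\frac{\eta*(nu)(t_i)}r,\qquad\kappa=r^\beta .
\]
These coefficients are smooth in $x$, and $\kappa\ge\eps^\beta$. We first solve the linear equation \eqref{kin} on $[t_i,t_{i+1}]$ by Lemma \ref{Alin}. This determines $g=\kappa(j-mw)$. We then solve the fluid equations on the same interval by Lemma \ref{Ans}, with
\[
G=nf,\qquad f=\eta*(g/r).
\]
The energy at $t_{i+1}$ is finite, so the construction can be iterated. As $n$ is strongly continuous in $L^1$, \eqref{ren} holds across the times $t_i$, with initial value $b(n_0)$.

\begin{lem}\label{Lapp}
If $\tau$ is small enough, depending on $\eps$ and the data, then for $0\le t\le1/\eps$,
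\begin{gather}
|\eta*n+\eps-r|+|\eta*(nu)-rw|\le\eps^2,\label{close}\\
\E(t)+\int_0^t\!\!\int_{\T_\eps}\big(\mu|\nabla u|^2+\zeta|\dv u|^2+D\big)\le E_0+2\eps .\label{appen}
\end{gather}
\end{lem}

\begin{proof}
Here constants may depend on $\eps$ and the data, but not on $\tau$. Since $\nabla_v\log(F/M)=J/(\kappa F)+w$,
\[
\frac{\mathrm d}{\mathrm dt}\iint Mh(F/M)\dd v\dd x=-\int D\dd x-\int w\cdot g\dd x .
\]
The work of the force on the fluid is $\int nu\cdot f=\int\eta*(nu)\cdot g/r$. Hence the left side of \eqref{appen} is at most
\begin{equation}\label{err}
E_0+\eps+\int_0^t\!\!\int_{\T_\eps}\big(\eta*(nu)-rw\big)\cdot\frac gr .
\end{equation}
Let $y(t)=1+\sup_{s\le t}\E(s)$. Both masses are conserved, so $\eps\le r\le C$ and $\|nu\|_{L^1}+\|j\|_{L^1}\le C\sqrt y$. It follows that
\[
\|\eta*(nu)\|_{L^\infty}+\|w\|_{L^\infty}+\|g\|_{L^1}+\|f\|_{L^\infty}\le C\sqrt y .
\]
By \eqref{err} and Gronwall's inequality, $y$ and the time integral of the dissipation are bounded on $[0,1/\eps]$. Testing the fluid equations with translates of $\eta$, we see that $\eta*n$ and $\eta*(nu)$ are $\frac12$-H\"older in time, uniformly in $x$ and $\tau$. So the left side of \eqref{close} and the integral in \eqref{err} are at most $C\sqrt\tau$.
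\end{proof}

Fix such a $\tau$ for each $\eps$. We check (H1)--(H3) on each unit interval in $[0,1/\eps]$, with $\Lambda=\Lambda(E_0)$. Condition (H1) holds by construction, and (H2) follows from \eqref{appen} and Lemma \ref{Lloc}. Since $\kappa$ is bounded for fixed $\eps$, $[\kappa m]_1<\infty$. By \eqref{close},
\begin{equation}\label{rn}
\eta*n\le r\le\eta*n+2\eps .
\end{equation}
The upper bound gives the required estimate of $\kappa^{1/\beta}=r$. The lower bound gives
\[
\int_{B_1(z)}|G|\le\int_{B_2(z)}|g|\,\frac{\eta*n}r\le\int_{B_2(z)}|g| .
\]
Thus \eqref{main} holds uniformly in $\eps$.

\subsection{Proof of Theorem \ref{T1}}
Take $\eps=\eps_k\to0$ and mark the approximate solutions with the index $k$. We extract subsequences without relabelling, diagonally in $T$ and in the ball $B$. Write $Q=(0,T)\times B$.

\smallskip
\emph{Step 1: weak limits.} By \eqref{kin} and \eqref{main}, $F_k$ is equicontinuous in time as a distribution. By Lemma \ref{Lloc}, $F_k\to F$ in $C_w([0,T];L^1(B\times\R^3))$, and the same holds with the weight $1+|v|$. By \eqref{main}, $g_k\wto g$ in $L^p(Q)$ for some $g$.

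We claim that $G_k\to g$ in distributions. Dropping the index, for $\varphi\in C_c^\infty$ we have $\int G\cdot\varphi=\int g\cdot\eta*(n\varphi)/r$. By \eqref{rn},
\[
|\eta*(n\varphi)-r\varphi|\le\eps r\|\nabla\varphi\|_{L^\infty}+2\eps\|\varphi\|_{L^\infty}.
\]
It is therefore enough to show that $\eps|g|/r\to0$ in $L^1(Q)$. Let $\sigma=\min\{1,\beta/2\}$. Since $r\ge\eps$, \eqref{pt1} gives
\[
\frac\eps r|g|\le\Big(\frac\eps r\Big)^\sigma r^{\beta/2}\sqrt{mD}\le\eps^\sigma\sqrt{(1+\kappa)mD}.
\]
The square root is bounded in $L^1(Q)$ by \eqref{main}, and the claim follows.

Hence Proposition \ref{Pfl} applies with $G=g$. The limit takes the initial values \eqref{data}. The energy density is convex and nonnegative, so for every $t$,
\begin{equation}\label{lsc}
\E(F,n,nu)(t)\le\liminf_k\E_k(t)\le E_0 .
\end{equation}
Likewise $\nabla u\in L^2((0,\infty)\times\R^3)$. By \eqref{loc2}, $u\in L^2(0,T;H^1(\R^3))$.

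\smallskip
\emph{Step 2: strong convergence of the density.} By \eqref{osc} and Lemma \ref{Aren}, $(n,u)$ satisfies \eqref{ren}. Let
\[
L_K(z)=z\int_1^z\frac{T_K(y)}{y^2}\dd y .
\]
This function is convex, equals $z\log z$ for $z\le K$, is affine near infinity, and satisfies $zL_K'-L_K=T_K$. Approximating it by $L_K(z+\delta)$, we deduce from \eqref{ren} and the continuity equation that
\[
\partial_tL_K(n)+\dv(L_K(n)u)+T_K(n)\dv u=0,
\]
and likewise for $n_k$. As in Proposition \ref{Pfl}, $L_K(n_k)$ converges in $C_w$, and its limit has initial value $L_K(n_0)$.

Let $0\le\psi\in C_c^\infty(\R^3)$. Convexity and weak continuity give $\liminf_{t\to0}\int\psi L_K(n(t))\ge\int\psi L_K(n_0)$. Set $\omega_K=\overline{L_K(n)}-L_K(n)$. Subtracting the two equations and using \eqref{sign}, we get for a.e.\ $t$
\[
\int\psi\,\omega_K(t)\le\int_0^t\!\!\int\omega_K\,u\cdot\nabla\psi+\int_0^t\!\!\int\psi\big(T_K(n)-\overline{T_K(n)}\big)\dv u .
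\]
As $K\to\infty$, $T_K(n)-\overline{T_K(n)}$ tends to zero in $L^1(Q)$. It is bounded in $L^{\gamma+1}(Q)$ by \eqref{osc}, so it tends to zero in $L^2(Q)$. Also $\omega_K\to\omega:=\overline{h(n)}-h(n)$ in $L^\infty(0,T;L^{6/5}(B))$. Therefore
\begin{equation}\label{om}
\int\psi\,\omega(t)\le\int_0^t\!\!\int\omega\,u\cdot\nabla\psi .
\end{equation}
Since $0\le\omega\le\overline{h(n)}$ and $h^{6/5}\le C\Pi$, we have $\omega\in L^\infty(0,T;L^{6/5}(\R^3))$. Thus $\omega u\in L^1((0,T)\times\R^3)$. Letting $\psi\uparrow1$ with $\|\nabla\psi\|_{L^\infty}\to0$, we find $\omega=0$. As $h$ is strictly convex, $n_k\to n$ in $L^1(Q)$. In particular, $\overline{P(n)}=P(n)$.

\smallskip
\emph{Step 3: the friction terms.} By interpolation, $n_k\to n$ in $L^2(0,T;L^{6/5}(B))$. Together with the last limit in \eqref{flconv}, this gives $n_ku_k\to nu$ in $L^1(Q)$. By \eqref{close}, $r_k\to n$ and $r_kw_k\to nu$ in $L^1(Q)$. So we may assume that $\kappa_k\to n^\beta$ a.e., and that $w_k\to u$ a.e.\ on $\{n>0\}$. We claim that
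\begin{equation}\label{fric}
\kappa_kF_k\wto n^\beta F,\qquad\kappa_k(v-w_k)F_k\wto n^\beta(v-u)F\qquad\text{in }L^1(Q\times\R^3).
\end{equation}

By Egorov's theorem, there is a set $N\subset Q$ of arbitrarily small measure outside which $n$ and $u$ are bounded and the two pointwise convergences are uniform. On $\{n>0\}\setminus N$, \eqref{fric} follows from the weak convergence of $(1+|v|)F_k$. On $\{n=0\}\setminus N$ we have $\kappa_km_k\to0$ in $L^1$. By \eqref{pt1}, both sequences in \eqref{fric} then tend to zero in $L^1$ there. Finally, by \eqref{main}, their norms in $L^1(N\times\R^3)$ are at most $C|N|^{1-1/p}$. This proves \eqref{fric}.

Consequently, $g=n^\beta\int(v-u)F\dd v$, and $J_k\to J:=n^\beta[(v-u)F+\nabla_vF]$ in distributions. Thus \eqref{sys} holds. The bound for $[\kappa_km_k]_p$ passes to the weak limit, which gives condition (ii) of Definition \ref{def}.

\smallskip
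\emph{Step 4: the energy inequality.} Fix $t>0$ and let $\varphi\in C_c^\infty((0,t)\times\R^3\times\R^3;\R^3)$. By the Cauchy--Schwarz inequality and \eqref{fric},
\[
|\langle J,\varphi\rangle|\le\liminf_k\|Z_k\|_{L^2((0,t)\times\T_{\eps_k}\times\R^3)}\Big(\iiint n^\beta F|\varphi|^2\Big)^{1/2}.
\]
By the Riesz representation theorem, $J=\sqrt{n^\beta F}\,Z$ for a unique $Z$ that vanishes where $n^\beta F=0$. Its norm in $L^2((0,t)\times\R^3\times\R^3)$ is at most the above lower limit. Now \eqref{appen}, \eqref{lsc} and the lower semicontinuity of the viscous dissipation give \eqref{energy}. The proof of Theorem \ref{T1} is complete.\qed

\section{Large-time behavior of weak solutions}

We prove Theorem \ref{T2}. Let $(F,n,u)$ be any global weak solution. By Definition \ref{def} and Lemma \ref{Lloc}, it satisfies (H1)--(H3) on every unit interval, with $\kappa=n^\beta$, $w=u$, $G=g$ and $\Lambda=\Lambda(E_0)$. Hence \eqref{unif} follows from Proposition \ref{Pmain}.

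Let $t_k\to\infty$ and set $(F_k,n_k,u_k)(t)=(F,n,u)(t_k+t)$ for $0\le t\le1$. Put $Q=(0,1)\times B$. To prove \eqref{conv}, it suffices to prove convergence along a subsequence. The total dissipation in \eqref{energy} is finite. By \eqref{pt1} and \eqref{main}, therefore,
\begin{equation}\label{small}
\|\nabla u_k\|_{L^2(Q)}+\|D_k\|_{L^1(Q)}+\|J_k\|_{L^1(Q\times\R^3)}\to0 .
\end{equation}

\smallskip
\emph{Step 1: the fluid.} Apply Proposition \ref{Pfl} with $G=0$, and call the limit $(n_*,u_*)$. By \eqref{osc} and \eqref{small}, $T_K(n_k)\to T_K(n_*)$ strongly for every $K$. Since $n_k$ is bounded in $L^{\gamma+\theta}(Q)$, it follows that $n_k\to n_*$ in $L^\gamma(Q)$.

We have $\nabla u_*=0$ and $u_*\in L^2((0,1)\times\R^3)$, so $u_*=0$. The limit momentum equation reduces to $\nabla P(n_*)=0$. As $\int\Pi(n_*)\dd x\le E_0$, we get $n_*=1$. By \eqref{flconv}, \eqref{loc2} and \eqref{small}, $u_k\to0$ in $L^2(0,1;H^1(B))$.

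\smallskip
\emph{Step 2: local equilibrium.} We have $\|M(\cdot-u)-M\|_{L^1}\le\min\{2,|u|\}$. Using \eqref{pt3} where $n_k\ge1/2$, we obtain
\[
\int|F_k-m_kM|\dd v\le C\sqrt{m_kD_k}+m_k\min\{2,|u_k|\}+2m_k\mathbf 1_{\{n_k<1/2\}} .
\]
The sequence $m_k$ is equi-integrable. By Step 1 and \eqref{small},
\begin{equation}\label{leq}
F_k-m_kM\to0\quad\text{in }L^1(Q\times\R^3).
\end{equation}

\smallskip
\emph{Step 3: the particle density.} Fix a nonzero $\vartheta\in C_c^\infty(\R^3)$ with $\vartheta\ge0$, and let $A_k^\vartheta$ be the matrix associated with $\vartheta(v)F_k$. By \eqref{kin} and \eqref{small}, $\Dv A_k^\vartheta\to0$ in $L^1(Q)$. By \eqref{leq}, $A^\vartheta_k-m_kA_*\to0$ in $L^1(Q)$. Here $A_*$ is the matrix associated with $\vartheta M$, which is constant and positive definite. Multiplying by $A_*^{-1}$, we find
\begin{equation}\label{gradm}
\nabla_{t,x}m_k=f_k+\Dv e_k,\qquad f_k,\ e_k\to0\ \text{ in }L^1(Q).
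\end{equation}
In particular, every weak limit of $m_k$ is constant.

Let $\chi\in C_c^\infty(Q)$. Then $\nabla_{t,x}(\chi m_k)=\tilde f_k+\Dv(\chi e_k)$, where $\tilde f_k$ is bounded in $L^1(\R^4)$ and has fixed support. With the Laplacian and divergence of $\R^4$,
\[
\chi m_k-\Delta_{t,x}^{-1}\dv_{t,x}\tilde f_k=\Delta_{t,x}^{-1}\dv_{t,x}\Dv(\chi e_k).
\]
The sequence $\Delta_{t,x}^{-1}\dv_{t,x}\tilde f_k$ is relatively compact in $L^1_{\rm loc}$, being a convolution with a locally integrable kernel. The operator on the right is of weak type $(1,1)$ \cite{St}. Applying this bound to the mollified identity and using Fatou's lemma, we see that the left side has weak $L^1$ norm at most $C\|\chi e_k\|_{L^1}\to0$.

Hence $m_k$ is relatively compact for local convergence in measure. By equi-integrability, a subsequence converges in $L^1(Q)$, for every $B$, to a constant $m_*$. By \eqref{leq}, $F_k\to m_*M$ in $L^1(Q\times\R^3)$. Fatou's lemma gives $|B|\,h(m_*)\le E_0$ for every ball $B$, so $m_*=1$. This proves \eqref{conv} and Theorem \ref{T2}.\qed

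\section{The periodic domain case}

Let $\T^3=(\R/2\pi\mathbb Z)^3$, and let $\langle\cdot\rangle$ denote the mean over $\T^3$. Here the equilibrium is selected by the conserved quantities:
\[
n_\infty=\langle n_0\rangle,\qquad m_\infty=\langle m_0\rangle,\qquad u_\infty=\frac{\langle q_0+j_0\rangle}{n_\infty+m_\infty},\qquad F_\infty=m_\infty M(v-u_\infty),
\]
where $m_0$ and $j_0$ are the moments of $F_0$.

\begin{thm}\label{T3}
Let $\Omega=\T^3$ and assume \eqref{range}. For all data with $E_0<\infty$ and $n_\infty>0$, the problem \eqref{sys}--\eqref{data} has a global weak solution. Every global weak solution satisfies \eqref{unif}, with a constant that also depends on $n_\infty$, and
\[
\lim_{t\to\infty}\int_t^{t+1}\Big(\|F-F_\infty\|_{L^1(\T^3\times\R^3)}+\|n-n_\infty\|^\gamma_{L^\gamma(\T^3)}+\|u-u_\infty\|^2_{H^1(\T^3)}\Big)\dd s=0 .
\]
\end{thm}

\begin{proof}
The bound \eqref{loc1} is unchanged. Conservation of mass and the $L^\gamma$ bound show that $\{n\ge n_\infty/2\}$ has measure at least $c(E_0,n_\infty)>0$. This gives \eqref{loc2} with $B$ replaced by $\T^3$. Propositions \ref{Pmain} and \ref{Pfl} apply to the periodic extensions. For existence, we keep the torus fixed in Section 3.3, use periodic test functions in Section 3.4, and take $\psi=1$ in \eqref{om}.

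For the convergence, consider the translates of Section 4. As before, $n_k\to n_*$ strongly and $\nabla u_*=0$. Integrating the limit equations over $\T^3$ shows that $\langle n_*\rangle=n_\infty$ and that $n_\infty u_*$ does not depend on time. So $u_*$ is a constant vector. The momentum and continuity equations then give $\nabla P(n_*)=0$, whence $n_*=n_\infty$. Applying \eqref{loc2} to $u_k-u_*$ gives $u_k\to u_*$ in $L^2(0,1;H^1(\T^3))$.

Steps 2 and 3 of Section 4 now apply with $M(v-u_*)$ in place of $M$ and $n_\infty/2$ in place of $1/2$. They show that $F_k\to m_*M(v-u_*)$ in $L^1$ for some constant $m_*$. Since the second moments are bounded, also $j_k\to m_*u_*$ in $L^1$. By \eqref{DivA} and the momentum equation, $\langle m\rangle$ and $\langle nu+j\rangle$ are conserved. Hence $m_*=m_\infty$ and $u_*=u_\infty$.
\end{proof}

\appendix
\section{Some useful lemmas}

\begin{lem}[Serre {\cite[Theorem 2.3]{Se18}}]\label{Aserre}
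Let $A\in L^1(\R^4)$ be compactly supported, with values in the symmetric positive semidefinite $4\times4$ matrices, and let $\Dv A\in L^1(\R^4)$. Then
\[
\int_{\R^4}(\det A)^{1/3}\le C\|\Dv A\|_{L^1(\R^4)}^{4/3}.
\]
\end{lem}

The cited theorem applies to the mollifications of $A$ on a large ball. The stated form follows by Fatou's lemma.

\begin{lem}[Lions \cite{Li}; Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; see also \cite{Fe,NS}]\label{Ans}
Let $\gamma>3/2$, let $\T$ be a cubic torus, and let $f\in L^\infty((0,\tau)\times\T)$. For fluid data $(n_0,q_0)$ of finite energy and positive mass, the continuity equation and \eqref{mom} with $G=nf$ have a weak solution with these data. It satisfies \eqref{ren} and
\[
n\in C([0,\tau];L^1)\cap C_w([0,\tau];L^\gamma),\qquad nu\in C_w([0,\tau];L^{\frac{2\gamma}{\gamma+1}}),\qquad u\in L^2(0,\tau;H^1).
\]
For every $t\in[0,\tau]$,
\[
\Big[\int_\T\Big(\frac{|nu|^2}{2n}+\Pi(n)\Big)\Big]_0^t+\int_0^t\!\!\int_\T\big(\mu|\nabla u|^2+\zeta|\dv u|^2\big)\le\int_0^t\!\!\int_\T nu\cdot f .
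\]
\end{lem}

\begin{lem}\label{Alin}
Let $\kappa(x)>0$ and $w(x)$ be smooth on a torus. Let $F(0)\ge0$ be smooth and, together with all its derivatives, rapidly decreasing in $v$. Then the equation $\partial_tF+v\cdot\nabla F=\kappa\dv_v[(v-w)F+\nabla_vF]$ has a global nonnegative solution in the same class.
\end{lem}

This is classical. One adds $\delta\Delta_xF$ and estimates $(1+|v|^2)^N\partial_x^\alpha\partial_v^{\alpha'}F$ in $L^2$, uniformly in $\delta$. The estimates close by induction, first on $|\alpha|$ with $\alpha'=0$ and then on $|\alpha'|$, because $\min\kappa>0$. Nonnegativity follows from the maximum principle.

\begin{lem}[See \cite{FNP} and {\cite[Chapter 6]{Fe}}]\label{Acomm}
Let $f_k\wto f$ in $L^{p_1}(\R^3)$ and $V_k\wto V$ in $L^{p_2}(\R^3;\R^3)$, where $p_1,p_2<\infty$ and $\frac1s=\frac1{p_1}+\frac1{p_2}<1$. Then $\mathcal C(f_k,V_k)\wto\mathcal C(f,V)$ in $L^s(\R^3;\R^3)$.
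\end{lem}

\begin{lem}[Feireisl {\cite[Proposition 6.3]{Fe}}]\label{Aren}
Let $\gamma>3/2$, and let $(n_k,u_k)$ be renormalized solutions of the continuity equation on $Q=(0,T)\times B$. Suppose that $n_k\to n$ weakly-$*$ in $L^\infty(0,T;L^\gamma(B))$, that $u_k\wto u$ in $L^2(0,T;H^1(B))$, and that
\[
\sup_K\limsup_k\|T_K(n_k)-T_K(n)\|_{L^{\gamma+1}(Q)}<\infty .
\]
Then $(n,u)$ satisfies \eqref{ren} in $Q$.
\end{lem}

\end{document}
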